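\documentclass[10pt]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{lem}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\M}{\boldsymbol{M}}
\newcommand{\R}{\boldsymbol{R}}
\newcommand{\A}{\boldsymbol{A}}
\newcommand{\B}{\boldsymbol{B}}
\newcommand{\G}{\boldsymbol{G}}
\newcommand{\HH}{\boldsymbol{H}}
\newcommand{\I}{\boldsymbol{I}}
\newcommand{\SNR}{\mathsf{SNR}}
\newcommand{\cls}{c_{\mathrm{ls}}}
\newcommand{\lip}[1]{\|#1\|_{\mathcal{L}}}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Both Tails in One Induction:\\ A Short Proof of Spectral Concentration for Random MIMO Channels}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Many performance metrics of a random multiple-input-multiple-output (MIMO) channel are sums of a function of its singular values. Chen, Goldsmith and Eldar showed that such a sum stays close to the logarithm of its exponential mean in every finite dimension. Their proof rests on the Guionnet--Zeitouni theorem, and through it on Talagrand's inequality. This paper gives a short proof that quotes no concentration theorem. For bounded and heavy-tailed entries, the probabilistic work is one inequality for a pair of convex functions, proved by a scalar estimate and one induction. It controls both tails at once and covers differences of convex functions, so mutual information and estimation error need no convex approximation. After two necessary corrections to the original statement, we recover or improve all its constants under the convexity hypothesis of Guionnet and Zeitouni. For test functions convex only on the half-line, which the original argument does not cover, we obtain the same bounds with the Lipschitz constant enlarged by a factor of at most $\sqrt5$.
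\end{abstract}

\section{Introduction}

The mutual information of a MIMO channel, and the error in estimating its input, depend on the channel matrix only through its singular values. Limit theorems describe these metrics for very large arrays, but a system of fixed size calls for explicit confidence intervals. Chen, Goldsmith and Eldar \cite[Theorem 1]{CGE} supplied such intervals for a general linear spectral statistic $Z$. Their intervals are placed around $\log\E[e^Z]$, which for a log-determinant has a closed form. In this paper we prove their theorem from first principles. The only quoted result beyond basic analysis is von Neumann's trace inequality.

\subsection{Related Work}

The proof in \cite{CGE} starts from the tail bounds of Guionnet and Zeitouni \cite[Corollary 1.8]{GZ}. For bounded entries, these are obtained by embedding the matrix in a Hermitian one, showing that the statistic is convex and Lipschitz, applying Talagrand's inequality \cite{Tal}, and passing from the median to the mean. A further lemma \cite[Lemma 1]{CGE} then integrates the tails to reach the exponential mean. In the applications, each metric is also sandwiched between convex or concave approximations.

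Talagrand's inequality has shorter substitutes, and our argument descends from them. Maurey \cite{Mau} introduced infimum convolution for this purpose. We use his induction over coordinates and his device of moving a point toward a minimizer, although his inequality itself gives twice the variance factor needed here. Samson \cite{Sam} proved two infimum-convolution inequalities centered at the mean, one for each tail. They are the special cases $H=0$ and $F=0$ of Lemma \ref{lem:pair} below. Marton \cite{Mar} used couplings and relative entropy instead; see \cite{GRST} for the duality between the two methods. Lemma \ref{lem:pair} can also be deduced from the two-sided form of her inequality \cite[Theorem 8.4]{BLM}. What we add is the formulation for a pair of functions and its direct proof.

The other ingredients are classical, and we prove them for completeness. They are Herbst's argument for logarithmic Sobolev measures \cite{Led}, Mirsky's Lipschitz bound \cite{Mir}, and Lewis's derivation of convexity from the trace inequality \cite{Lew}. The truncation step is that of \cite{CGE}. Splitting a test function into convex pieces is also standard; see \cite{Han} for a recent use.

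\subsection{Contributions}

We bound the Laplace transform of $Z$ first and read everything else from it. This shortens the argument in three places.
\begin{enumerate}
\item For bounded entries, a single induction gives both tails about the mean. It involves no convex distance, median, coupling or entropy.
\item The distance from $\E[Z]$ to $\log\E[e^Z]$ is the value of the same bound at $\lambda=1$, so no tail integration is needed.
\item The induction handles a difference of convex functions at no extra effort, so the metrics need not be approximated.
\end{enumerate}
The whole proof occupies Appendices \ref{app:pair}--\ref{app:thm}. Section \ref{sec:compare} compares the result with the printed statement of \cite{CGE}. It identifies the points where that statement is false and the one case where our constant is weaker.

\subsection{Organization and Notation}

Section \ref{sec:families} describes the entry distributions, Section \ref{sec:main} states the results, and Section \ref{sec:examples} applies them to two metrics. Section \ref{sec:conclusion} concludes. Proofs are collected in the appendices.

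We write $s_1(\A)\ge s_2(\A)\ge\cdots$ for the singular values of $\A$, and $\|\A\|$ and $\|\A\|_{\mathrm F}$ for its operator and Frobenius norms. The Euclidean norm is $|\cdot|$, and $\lip{g}$ is the Lipschitz constant of $g$. Logarithms are natural.

\section{Three Families of Entry Distributions}\label{sec:families}

Let $\M$ be a real or complex $n\times m$ matrix with independent, integrable entries. They need not be centered, symmetric or identically distributed. The numbers $\nu,\sigma_c>0$ below are units of measurement. They are standard deviations in \cite{CGE}, but any positive values will do.

\begin{definition}[\textbf{Bounded Entries}]\label{def:bd}
Almost surely, $|\M_{ij}/\nu|\le D$ for all $i,j$, where $D>0$.
\end{definition}

\begin{definition}[\textbf{Logarithmic Sobolev Entries}]\label{def:ls}
The real and imaginary parts of the entries of $\M/\nu$ are independent, and each such part $X$ obeys
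\begin{equation}\label{eq:lsi}
\E\left[h(X)^2\log\frac{h(X)^2}{\E[h(X)^2]}\right]\le 2\cls\,\E[h'(X)^2]
\end{equation}
for all bounded, differentiable $h>0$.
\end{definition}

\begin{definition}[\textbf{Sub-Exponential or Heavy-tailed Entries}]\label{def:ht}
Given $c(n)>0$, let $\tau_c>0$ satisfy
\[
\PP\left(|\M_{ij}/\sigma_c|>\tau_c\right)\le\frac{1}{mn^{c(n)+1}}\quad\text{for all }i,j.
\]
The truncated matrix $\tilde\M$ has entries $\M_{ij}\mathbf 1_{\{|\M_{ij}/\sigma_c|\le\tau_c\}}$.
\end{definition}

\section{Concentration of Spectral Measure in Random Vector Channels}\label{sec:main}

Fix $\R\in\mathbb C^{m\times m}$ with $\|\R\|\le\rho$, and a real function $f$ such that $g(x):=f(x^2)$ is Lipschitz on $[0,\infty)$. With $r:=\min\{m,n\}$, the statistic and its exponential mean are
\[
Z(\M):=\sum_{i=1}^{r}g\left(s_i\left(\frac{\M\R}{\sqrt n}\right)\right),\qquad
\mathcal E(f):=\E\big[e^{Z(\M)}\big].
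\]
Thus $Z(\M)=nf_0(\M)$ in the notation of \cite{CGE}.

We say that $g$ \emph{splits with constant $L$} if $g=g_1-g_2$, where $g_1,g_2$ are convex and nondecreasing on $[0,\infty)$ and
\[
\lip{g_1}^2+\lip{g_2}^2\le L^2 .
\]
If $x\mapsto f(x^2)$ is convex on $\mathbb R$, then $g$ is convex and nondecreasing. We may then take $g_2=0$ and $L=\lip g$.

\subsection{Concentration Inequalities}

Let $K=K_1\times\cdots\times K_N$, where each $K_j$ is the interval or disc $\{|z|\le b\}$ with $b>0$. For continuous $F:K\to\mathbb R$, put
\[
QF(x):=\min_{y\in K}\left\{F(y)+\frac{|x-y|^2}{8b^2}\right\}.
\]
The following inequality is the core of the paper.

\begin{lem}\label{lem:pair}
Under any product probability measure on $K$, all continuous convex $F,H:K\to\mathbb R$ satisfy
\begin{equation}\label{eq:pair}
\E\big[e^{QF-H}\big]\le e^{\E[F-QH]}.
\end{equation}
\end{lem}
\begin{proof}See Appendix \ref{app:pair}.\end{proof}

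For Lipschitz $F$ and $H$, the operator $Q$ lowers each function by at most a constant. Hence \eqref{eq:pair} bounds the Laplace transform of $F-H$, and exchanging $F$ and $H$ treats the opposite tail. This gives part (a) of the next result.

\begin{prop}\label{prop:mgf}
The statistic $Z=Z(\M)$ satisfies
\begin{equation}\label{eq:mgf}
\log\E\big[e^{\lambda(Z-\E Z)}\big]\le\frac{v\lambda^2}{2}\qquad\text{for all }\lambda\in\mathbb R
\end{equation}
in each of the following cases.

(a) \textbf{(Bounded Measure)} Definition \ref{def:bd} holds, $g$ splits with constant $L$, and $v=4\nu^2D^2\rho^2L^2$.

(b) \textbf{(Logarithmic Sobolev Measure)} Definition \ref{def:ls} holds and $v=\nu^2\cls\rho^2\lip g^2$.
\end{prop}
\begin{proof}See Appendix \ref{app:prop}.\end{proof}

\subsection{Centering at the Exponential Mean}

\begin{theorem}\label{thm:main}
Let $\beta\ge0$.

(1) \textbf{(Bounded Measure)} Assume Definition \ref{def:bd}, let $g$ split with constant $L$, and set $\mu=\nu D\rho L$. With probability at least $1-2e^{-\beta^2/8}$,
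\begin{equation}\label{eq:one}
-\beta\mu-2\mu^2\le Z(\M)-\log\mathcal E(f)\le\beta\mu .
\end{equation}

(2) \textbf{(Logarithmic Sobolev Measure)} Assume Definition \ref{def:ls}, and set $\mu=\nu\sqrt{\cls}\,\rho\lip g$. With probability at least $1-2e^{-\beta^2/2}$,
\[
-\beta\mu-\tfrac12\mu^2\le Z(\M)-\log\mathcal E(f)\le\beta\mu .
\]

(3) \textbf{(Heavy-tailed Measure)} Assume Definition \ref{def:ht}, and let $g$ split with constant $L$. Set $\mu=\sigma_c\tau_c\rho L$ and $\beta=\sqrt{8c(n)\log n}$. With probability at least $1-3n^{-c(n)}$, the bounds \eqref{eq:one} hold with $\mathcal E(f)$ replaced by $\mathcal E_{\tilde\M}(f):=\E[e^{Z(\tilde\M)}]$.
\end{theorem}
\begin{proof}See Appendix \ref{app:thm}.\end{proof}

Dividing by $n$ gives the confidence intervals for $f_0(\M)$.

\subsection{Comparison with the Original Statement}\label{sec:compare}

Let $\kappa=1$ for real entries and $\kappa=2$ for complex entries. Two corrections to \cite[Theorem 1]{CGE} are needed. Appendix \ref{app:compare} gives counterexamples to the uncorrected statement.

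\emph{Units.} The products $\nu D$, $\nu\sqrt{\cls}$ and $\sigma_c\tau_c$ have the right scaling only if $D$, $\cls$ and $\tau_c$ refer to rescaled entries, as in Section \ref{sec:families}. For the same reason we omit a further factor $\nu$ from part (3); it is also absent from the proof in \cite{CGE}. None of this affects parts (1) and (2) when $\nu=1$. We also retain entries that equal the truncation level, which matters only if they have an atom there.

\emph{The real logarithmic Sobolev case.} The printed failure probability is $2e^{-\beta^2/\kappa}$. This is false for $\kappa=1$. The value for $\kappa=2$ holds in both cases, and its exponent is optimal.

With these corrections, and with $L=\lip g$, Theorem \ref{thm:main} implies every bound of \cite[Theorem 1]{CGE}. Our deviation terms are no larger. Our failure probabilities are at most the printed $4e^{-\beta^2/(8\kappa)}$, $2e^{-\beta^2/2}$ and $5n^{-c(n)}$, and we do not need $\beta>8\sqrt\pi$. The printed offsets in the lower bounds are
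\[
\log\big(1+\sqrt{8\kappa\pi}\,\mu e^{8\pi/\kappa+2\kappa\mu^2}\big)
\]
in parts (1) and (3), and $\log(1+\sqrt{8\pi}\,\mu e^{\mu^2/2})$ in part (2) with $\kappa=2$. These dominate $2\mu^2$ and $\mu^2/2$ respectively, because $1-e^{-s}\le\sqrt s$ gives
\begin{equation}\label{eq:offset}
s\le\log(1+\sqrt s\,e^s),\qquad s\ge0.
\end{equation}

\emph{The meaning of convexity.} We have $L=\lip g$ when $f(x^2)$ is convex on $\mathbb R$. This is the hypothesis on which the argument of \cite{GZ}, and hence that of \cite{CGE}, depends. However, \cite{CGE} defines $g$ on the half-line and also uses functions convex only there. That argument then breaks down: for $n=m=1$, $\R=1$ and $g(x)=(1-x)_+$, the statistic $(1-|\M|)_+$ is neither convex nor concave.

Theorem \ref{thm:main} does cover this case. Taking $g_2(x)=\lip g\,x$ and $g_1=g+g_2$ gives $L=\sqrt5\,\lip g$, or $L=\sqrt2\,\lip g$ if $g$ is nonincreasing. For this larger class we therefore obtain the theorem up to that factor. We do not prove that the factor can be removed.

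\section{Two Canonical Examples}\label{sec:examples}

Suppose that $g'$ increases from $0$ to $\ell$ on $[0,x_0]$, and then decreases while staying nonnegative. Set $g_1'(x)=g'(\min\{x,x_0\})$ and $g_2=g_1-g$. Both $g_1'$ and $g_2'$ are nondecreasing with values in $[0,\ell]$, so $g$ splits with constant $\sqrt2\,\ell$. This observation replaces the sandwich arguments of \cite{CGE}. In this section $\nu=1$.

\subsection{Mutual Information of Random MIMO Channels}

Let $\HH$ be an $n_{\mathrm r}\times n_{\mathrm t}$ matrix with independent centered entries and $\E|\HH_{ij}|^2=1$. Put $\alpha=n_{\mathrm t}/n_{\mathrm r}$, $n=\min\{n_{\mathrm r},n_{\mathrm t}\}$, and
\begin{align*}
C&:=\log\det\left(\I+\frac{\SNR}{n_{\mathrm t}}\HH\HH^*\right),\\
\bar C&:=\log\sum_{k=0}^{n}\binom{n_{\mathrm r}}k\binom{n_{\mathrm t}}k k!\left(\frac{\SNR}{n_{\mathrm t}}\right)^k .
\end{align*}

\begin{corollary}\label{cor:mi}
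Let $v=8D^2\SNR/\max\{\alpha,1\}$ if $\HH$ satisfies Definition \ref{def:bd}, or $v=\cls\SNR/\max\{\alpha,1\}$ if it satisfies Definition \ref{def:ls}. For every $t>0$,
\[
\PP\left(-t-\frac v2\le C-\bar C\le t\right)\ge1-2e^{-t^2/(2v)}.
\]
\end{corollary}
\begin{proof}See Appendix \ref{app:ex}.\end{proof}

At fixed SNR and confidence level, the interval for $C/n_{\mathrm r}$ thus has width $\mathcal O(1/n_{\mathrm r})$. For bounded entries, the interval in \cite[Theorem 2(a)]{CGE} has endpoints evaluated at two different SNRs. Here there is a single center.

\subsection{MMSE Estimation in Random Vector Channels}

Let $\HH=\A\boldsymbol W/\sqrt p$, where $\A$ is deterministic and nonzero, and $\boldsymbol W$ is a $q\times p$ matrix with independent entries and $p\le q$. For white input and noise, the linear minimum mean squared error (MMSE) is the noise variance times
\[
T:=\tr\left((\SNR^{-1}\I+\HH^*\HH)^{-1}\right).
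\]

\begin{corollary}\label{cor:mmse}
Let $v=\frac{27}{8}D^2\|\A\|^2\SNR^3$ if $\boldsymbol W$ satisfies Definition \ref{def:bd}, or $v=\frac{27}{64}\cls\|\A\|^2\SNR^3$ if it satisfies Definition \ref{def:ls}. For every $t>0$,
\[
\PP(|T-\E T|>t)\le2e^{-t^2/(2v)}.
\]
\end{corollary}
\begin{proof}See Appendix \ref{app:ex}.\end{proof}

\section{Conclusions and Future Directions}\label{sec:conclusion}

The confidence intervals of \cite{CGE} follow from one bound on a Laplace transform. For bounded entries that bound needs only a short induction on a pair of convex functions, which also handles the two standard metrics directly. It would be of interest to decide whether the factor $\sqrt5$ in Section \ref{sec:compare} is necessary, and whether \eqref{eq:mgf} holds for bounded entries and every Lipschitz $g$, up to an absolute constant.

\appendices

\section{Proof of Lemma \ref{lem:pair}}\label{app:pair}

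\emph{One coordinate.} Adding constants to $F$ and $H$ multiplies both sides of \eqref{eq:pair} by the same factor, so assume $\min F=\min H=0$. Let $F(x_0)=0$. Given $x$, put $u=F(x)$ and $\theta=1-e^{-u}$, and take $y=(1-\theta)x+\theta x_0$. Then $|x-y|\le2b\theta$, and $F(y)\le ue^{-u}$ by convexity. Therefore
\[
QF(x)\le ue^{-u}+\frac{\theta^2}2\le e^{-u}\sinh u+\frac{\theta^2}2=1-e^{-u}.
\]
Likewise $QH\le1-e^{-H}$. Comparing derivatives shows that $1-e^{-u}\le\log(1+u)$, so $e^{QF}\le1+F$. It follows that, pointwise,
\[
e^{QF-H}\le(1+F)e^{-H}\le F+e^{-H}\le1+F-QH.
\]
Take expectations and use $1+s\le e^s$.

\emph{Induction.} Let $\E'$ and $Q'$ act on the first $N-1$ coordinates, and let $\E''$ and $Q''$ act on the last, so that $Q=Q'Q''=Q''Q'$. Each of these four operations preserves continuity and joint convexity. Since an average of minima is at most the minimum of the averages, $\E'Q''\le Q''\E'$. Hence
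\begin{align*}
\E\big[e^{QF-H}\big]
&\le\E''\exp\big(\E'Q''F-\E'Q'H\big)\\
&\le\E''\exp\big(Q''\E'F-\E'Q'H\big)\\
&\le\exp\big(\E F-\E''Q''\E'Q'H\big)\\
&\le\exp\big(\E F-\E QH\big).
\end{align*}
The first line is the induction hypothesis for the pair $(Q''F,H)$, with the last coordinate fixed. The third is the one-coordinate case for the pair $(\E'F,\E'Q'H)$. The second and fourth use $\E'Q''\le Q''\E'$. \hfill$\square$

\section{Proof of Proposition \ref{prop:mgf}}\label{app:prop}

\emph{The statistic as a function of the entries.} Von Neumann's trace inequality \cite[Section 7.4.1]{HJ} states that complex $n\times m$ matrices satisfy
\begin{equation}\label{eq:vn}
\operatorname{Re}\tr(\A^*\B)\le\sum_{i=1}^r s_i(\A)s_i(\B).
\end{equation}
Expanding squares gives $\sum_i(s_i(\A)-s_i(\B))^2\le\|\A-\B\|_{\mathrm F}^2$. By Cauchy--Schwarz, $S(\A):=\sum_ig(s_i(\A))$ is therefore $\sqrt r\,\lip g$-Lipschitz in the Frobenius norm. Since $r\le n$, the map $Z(\M)=S(\M\R/\sqrt n)$ is $\rho\lip g$-Lipschitz.

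Suppose now that $g$ is convex and nondecreasing. Take a singular value decomposition $\A=\sum_is_i(\A)u_iv_i^*$, and let $w_i$ be the right derivative of $g$ at $s_i(\A)$. Then $w_1\ge\cdots\ge w_r\ge0$ are the singular values of $\G=\sum_iw_iu_iv_i^*$. By \eqref{eq:vn}, every $\B$ satisfies
\begin{align*}
S(\B)-S(\A)&\ge\sum_iw_i\big(s_i(\B)-s_i(\A)\big)\\
&\ge\operatorname{Re}\tr\big(\G^*(\B-\A)\big).
\end{align*}
Thus $S$ has a supporting affine function at every point, and so $S$ and $Z$ are convex.

\emph{(a)} Put $b=\nu D$. If $F$ is $\ell$-Lipschitz, then
\[
QF\ge F+\min_{d\ge0}\left\{-\ell d+\frac{d^2}{8b^2}\right\}=F-2b^2\ell^2.
\]
Write $Z=Z_1-Z_2$, where $Z_k$ is the statistic of $g_k$. As just shown, $Z_k$ is convex and $\rho\lip{g_k}$-Lipschitz. Apply Lemma \ref{lem:pair} with $(F,H)=(\lambda Z_1,\lambda Z_2)$ if $\lambda\ge0$, and with $(F,H)=(|\lambda|Z_2,|\lambda|Z_1)$ if $\lambda<0$. In both cases $F-H=\lambda Z$, so
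\[
\E[e^{\lambda Z}]\le\exp\big(\lambda\E Z+2b^2\rho^2L^2\lambda^2\big).
\]

\emph{(b)} This is Herbst's argument. List the real coordinates of $\M/\nu$ as $X=(X_1,\dots,X_N)$. Then $Z=F(X)$, where $F$ is Lipschitz with constant $\ell=\nu\rho\lip g$.

Assume first that $F$ is bounded and smooth. For $\lambda>0$ put $W_j=\E[e^{\lambda F}\mid X_1,\dots,X_j]$, a martingale with $W_0=\E[e^{\lambda F}]$. Apply \eqref{eq:lsi} to $h=\sqrt{W_j}$ in the variable $X_j$, and then the conditional Cauchy--Schwarz inequality:
\begin{align*}
\E\left[W_j\log\frac{W_j}{W_{j-1}}\right]&\le\frac{\cls}2\,\E\left[\frac{(\partial_jW_j)^2}{W_j}\right]\\
&\le\frac{\cls\lambda^2}2\,\E\big[(\partial_jF)^2e^{\lambda F}\big].
\end{align*}
The left side equals $\E[W_N\log(W_j/W_{j-1})]$, so its sum over $j$ telescopes. With $\psi(\lambda)=\log\E[e^{\lambda F}]$, summing and dividing by $W_0$ gives
\[
\lambda\psi'(\lambda)-\psi(\lambda)\le\cls\ell^2\lambda^2/2 .
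\]
That is, $(\psi(\lambda)/\lambda)'\le v/2$. Since $\psi(\lambda)/\lambda\to\E F$ as $\lambda\downarrow0$, integration yields \eqref{eq:mgf}. For $\lambda<0$, use $-F$.

For general $F$, clip it to $[-k,k]$ and convolve with a smooth probability density supported in the ball of radius $1/k$. The resulting $F_k$ are bounded, smooth and $\ell$-Lipschitz. They converge pointwise to $F$, and $|F_k|\le|F|+\ell$. Dominated convergence for the means and Fatou's lemma for the exponentials complete the proof. \hfill$\square$

\section{Proof of Theorem \ref{thm:main}}\label{app:thm}

If $v=0$, then $Z$ is constant and there is nothing to prove. Otherwise, Markov's inequality and \eqref{eq:mgf} at $\lambda=\pm t/v$ give
\begin{equation}\label{eq:tail}
\PP(|Z-\E Z|>t)\le2e^{-t^2/(2v)}.
\end{equation}
Jensen's inequality and \eqref{eq:mgf} at $\lambda=1$ give
\[
\E Z\le\log\mathcal E(f)\le\E Z+v/2.
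\]
Hence, with probability at least $1-2e^{-t^2/(2v)}$,
\begin{equation}\label{eq:center}
-t-v/2\le Z-\log\mathcal E(f)\le t.
\end{equation}
Take $t=\beta\mu$. Part (1) is the case $v=4\mu^2$, and part (2) is the case $v=\mu^2$.

For part (3), apply part (1) to $\tilde\M$, whose entries are independent and bounded by $\sigma_c\tau_c$. The bounds fail with probability at most $2e^{-\beta^2/8}=2n^{-c(n)}$. A union bound over the $mn$ entries gives $\PP(\M\ne\tilde\M)\le n^{-c(n)}$. \hfill$\square$

\section{Proof of Corollaries \ref{cor:mi} and \ref{cor:mmse}}\label{app:ex}

For Corollary \ref{cor:mi}, let $\M$ be whichever of $\HH$ and $\HH^*$ has $n$ rows. Take $\R=\sqrt{n/n_{\mathrm t}}\,\I$ and $g(x)=\log(1+\SNR\,x^2)$. Then $Z=C$ and $\rho^2=1/\max\{\alpha,1\}$. The derivative $g'$ has the shape described in Section \ref{sec:examples}, with $\ell=\sqrt{\SNR}$. Proposition \ref{prop:mgf} therefore holds with the stated $v$.

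Expansion in principal minors and the Cauchy--Binet formula give
\[
\det(\I+s\HH\HH^*)=\sum_{k=0}^ns^k\sum_{|U|=|V|=k}|\det\HH_{U,V}|^2,
\]
where $U$ and $V$ range over sets of rows and columns. In the Leibniz expansion of $|\det\HH_{U,V}|^2$, a term coming from two different permutations has mean zero. Each such minor thus contributes $k!$ in expectation, and $\log\mathcal E(f)=\bar C$, as in \cite[Lemma 2]{CGE}. Now apply \eqref{eq:center}.

For Corollary \ref{cor:mmse}, take $\M=\boldsymbol W^*$, $\R=(\A^*\A)^{1/2}$ and $g(x)=-(\SNR^{-1}+x^2)^{-1}$. Then $Z=-T$ and $\rho=\|\A\|$. The derivative $g'$ has the same shape, with $\ell=\frac{3\sqrt3}8\SNR^{3/2}$. Now apply \eqref{eq:tail}. \hfill$\square$

\section{Necessity of the Two Corrections}\label{app:compare}

\emph{Units.} Let $n=m=2$, $\R=\I$ and $g(x)=x$, and let the entries be independent uniform signs times $\delta$. Then $Z$ equals $\sqrt2\,\delta$ or $2\delta$, each with probability $1/2$. If the parameters refer to the raw entries, we may take $D=\nu=\sigma_c=\delta$ and $\tau_c=2\delta$. For fixed $\beta$ and $c(n)$, the printed intervals in parts (1) and (3) then have length $\mathcal O(\delta^2)$. For small $\delta$ they contain $Z$ with probability at most $1/2$, which contradicts the printed bounds once $\beta$ and $c(n)$ are large. Gaussian entries of variance $\delta^2=\cls$ refute part (2) in the same way.

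The printed part (3) does survive in its intended regime, where truncation removes little variance. Take real entries with $\nu=1$, truncate them at $\tau_c$, let $L=\lip g$, and put $\mu=\tau_c\rho L$. Suppose that $\sigma_c\le1$ and
\[
(1-\sigma_c^2)\big(c(n)\log n+\mu^2\big)<\log2 .
\]
Apply part (1) to the truncated matrix with $\beta=\sigma_c\sqrt{8c(n)\log n}$. This gives the printed deviation term, with total failure probability $2n^{-\sigma_c^2c(n)}+n^{-c(n)}<5n^{-c(n)}$. The claim is vacuous unless $n^{c(n)}\ge5$, which forces $\sigma_c>1/2$. Then \eqref{eq:offset} shows that $2\mu^2$ is at most the printed offset $\log(1+\sqrt{8\pi}\,\sigma_c\mu e^{8\pi+2\sigma_c^2\mu^2})$.

\emph{The real logarithmic Sobolev case.} Let $n=m=1$, $\R=1$ and $g(x)=x$, and let $\M$ be standard normal. Then $\nu=\cls=\mu=1$ and $Z=|\M|$, so
\[
\PP\big(Z>\log\mathcal E(f)+\beta\big)=e^{-(1+o(1))\beta^2/2}\qquad(\beta\to\infty).
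\]
This exceeds $2e^{-\beta^2}$ for large $\beta$. It also shows that the exponent in Theorem \ref{thm:main}(2) cannot be improved.

\end{document}
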